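\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large \bf A Short Proof of Br\"{a}nd\'{e}n's Conjectures\\ on the Boros-Moll Polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent \emph{Abstract.} We give a short, self-contained proof of the theorem of Chen, Dou and Yang that the polynomials $Q_n(x)$ and $R_n(x)$, which Br\"{a}nd\'{e}n associated with the Boros-Moll polynomials, form Sturm sequences. One argument covers a one-parameter family containing both sequences. It needs no computer-derived recurrence, no recurrence for $Q_n(x)$ or $R_n(x)$, and no general criterion for interlacing.

\medskip
\noindent \emph{AMS Classification 2020:} Primary 26C10; Secondary 05A20, 30C15.

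\section{Introduction}

The purpose of this paper is to prove two conjectures of Br\"{a}nd\'{e}n \cite{Bran} directly from the explicit formula for the Boros-Moll polynomials. The conjectures were first settled by Chen, Dou and Yang \cite{CDY}, who also established an interlacing property. We recover their result in full.

We begin with the background. The operator $\mathcal{L}$ sends a finite sequence $\{a_i\}_{i=0}^n$, extended by zeros, to $\{a_i^2-a_{i-1}a_{i+1}\}_{i=0}^n$. A nonnegative sequence is called $k$-log-concave if its first $k$ iterates under $\mathcal{L}$ are nonnegative, and infinitely log-concave if all its iterates are.

The Boros-Moll polynomials
\begin{equation}\label{eq-bm}
P_n(x)=\sum_{i=0}^n d_i(n)x^i
=2^{-2n}\sum_{j=0}^n 2^j\binom{2n-2j}{n-j}\binom{n+j}{j}(x+1)^j
\end{equation}
come from the evaluation
$$\int_0^{\infty}\frac{{\rm d}t}{(t^4+2xt^2+1)^{n+1}}
=\frac{\pi P_n(x)}{2^{n+3/2}(x+1)^{n+1/2}},\qquad x>-1;$$
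see \cite{BM2001,BM2004}. We take \eqref{eq-bm} as their definition. It shows that $d_i(n)>0$ for $0\leq i\leq n$.

Boros and Moll \cite{BM2004} conjectured the infinite log-concavity of $\{d_i(n)\}_{i=0}^n$. Kauers and Paule \cite{KP} proved log-concavity, and Chen and Xia \cite{CX} proved $2$-log-concavity. Br\"{a}nd\'{e}n \cite[Conjectures 8.5 and 8.6]{Bran} conjectured that the polynomials
$$Q_n(x)=\sum_{i=0}^n\frac{d_i(n)}{i!}x^i
\qquad\mbox{and}\qquad
R_n(x)=\sum_{i=0}^n\frac{d_i(n)}{(i+2)!}x^i$$
are real-rooted. By results of Craven and Csordas \cite{CC}, these two statements yield $2$-log-concavity and $3$-log-concavity, respectively. Chen, Dou and Yang proved them in the following stronger form.

\begin{theo}[\cite{CDY}]\label{thm-cdy}
Each of $\{Q_n(x)\}_{n\geq 0}$ and $\{R_n(x)\}_{n\geq 0}$ is a Sturm sequence. That is, its $n$th member has degree $n$, a positive leading coefficient and only real zeros, and the zeros of consecutive members strictly interlace.
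\end{theo}

The conjecture of Boros and Moll itself was recently proved by Xie and Zhang \cite{XZ}, and again by Xie, Zhang and Zhang \cite{XZZ}. Their arguments concern the iterates of $\mathcal{L}$ rather than the zeros of $Q_n(x)$ and $R_n(x)$, and we know of no proof of Theorem \ref{thm-cdy} besides the original one.

That proof starts from two recurrences for $d_i(n)$ which Kauers and Paule \cite{KP} obtained by computer algebra, and one of which Moll \cite{Moll} also derived by the WZ-method. They are used to verify a three-term differential recurrence for $Q_n(x)$ and another for $R_n(x)$. A criterion of Liu and Wang \cite{LW} is then applied to each sequence, with $R_0(x),\ldots,R_3(x)$ checked separately.

As in \cite{CDY}, we prove interlacing by induction on $n$, and we finish with the classical count of sign changes that also underlies \cite{LW}. The simplification is in how the signs are found. The ratio of consecutive central binomial coefficients is enough to express $P_{n+1}(x)$ and $P_{n-1}(x)$ through $P_n(x)$ and $P_n'(x)$. These two expressions show that the quantity whose sign we need lies between two quantities known to have that sign. The argument is the same for $Q_n(x)$ and $R_n(x)$, and it assumes nothing about the Boros-Moll polynomials beyond \eqref{eq-bm}.

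\section{Proof of Br\"{a}nd\'{e}n's Conjectures}

To treat the two sequences together, fix a real number $a>-1$ and set
$$F_n(x)=\sum_{i=0}^n\frac{d_i(n)}{(a+1)_i}\,x^i,$$
where $(a+1)_i=(a+1)(a+2)\cdots(a+i)$ and $(a+1)_0=1$. Then $F_n(x)$ has degree $n$ and positive coefficients. It equals $Q_n(x)$ when $a=0$ and $2R_n(x)$ when $a=2$.

For real polynomials $f$ and $g$ of degrees $n$ and $n-1$, we write $g\prec f$ if the zeros $r_k$ of $f$ and $s_k$ of $g$ are all real and can be numbered so that
$$r_n<s_{n-1}<r_{n-1}<\cdots<s_1<r_1.$$
For $n=1$ this holds automatically. Thus $\{F_n(x)\}_{n\geq0}$ is a Sturm sequence precisely when $F_{n-1}\prec F_n$ for all $n\geq 1$.

We need two identities for $P_n(x)$. Read coefficientwise, the first is one of the recurrences of Kauers and Paule \cite{KP}, and the second can also be deduced from their recurrences. Both have a short direct proof if one expands in powers of $x+1$ instead of $x$.

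\begin{lem}\label{lem-rel}
Let $S_n=(n+1)P_n+(1+x)P_n'$ and $T_n=nP_n+(1-x)P_n'$. Then
\begin{align}
xS_n&=(n+1)P_{n+1}-\left(2n+\tfrac32\right)P_n, && n\geq 0,\label{eq-up}\\[3pt]
xT_n&=\left(2n+\tfrac12\right)P_n-\left(4n-\tfrac1{4n}\right)P_{n-1}, && n\geq 1.\label{eq-down}
\end{align}
\end{lem}

\begin{proof}
Let $b_k=4^{-k}\binom{2k}{k}$ for $k\geq0$ and $b_k=0$ for $k<0$, so that
\begin{equation}\label{eq-b}
kb_k=\left(k-\tfrac12\right)b_{k-1}
\end{equation}
for every integer $k$. Put $z=(x+1)/2$. Then $(1+x)\frac{\rm d}{{\rm d}x}=z\frac{\rm d}{{\rm d}z}$, and \eqref{eq-bm} gives
$$P_n=\sum_{j\geq0}b_{n-j}\frac{(n+j)!}{n!\,j!}z^j,\qquad
S_n=\sum_{j\geq0}b_{n-j}\frac{(n+j+1)!}{n!\,j!}z^j.$$
Since $x=2z-1$, we get
$$\left(2n+\tfrac32\right)P_n+xS_n
=\sum_{j\geq0}\Big[\left(n-j+\tfrac12\right)b_{n-j}+2j\,b_{n+1-j}\Big]\frac{(n+j)!}{n!\,j!}z^j.$$
By \eqref{eq-b} the bracket equals $(n+j+1)b_{n+1-j}$. So the sum is $(n+1)P_{n+1}$, which proves \eqref{eq-up}. Next, since $(1-x)\frac{\rm d}{{\rm d}x}=(1-z)\frac{\rm d}{{\rm d}z}$,
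$$T_n=\sum_{j\geq0}\Big[(n-j)b_{n-j}+(n+j+1)b_{n-1-j}\Big]\frac{(n+j)!}{n!\,j!}z^j.$$
By \eqref{eq-b} this bracket equals $(2n+\frac12)b_{n-1-j}$, so $nT_n=(2n+\frac12)S_{n-1}$. Multiplying by $x/n$ and using \eqref{eq-up} for $xS_{n-1}$, we obtain \eqref{eq-down}.
\end{proof}

Theorem \ref{thm-cdy}, and with it both conjectures of Br\"{a}nd\'{e}n, follows by taking $a=0$ and $a=2$ in the next theorem.

\begin{theo}\label{thm-main}
If $-\frac12\leq a\leq 2$, then $\{F_n(x)\}_{n\geq0}$ is a Sturm sequence.
\end{theo}

\begin{proof}
We have $F_0\prec F_1$. Suppose that $F_{n-1}\prec F_n$ for some $n\geq1$, and let $r_n<\cdots<r_1$ be the zeros of $F_n$. They are negative, since $F_n$ has positive coefficients. It is enough to show that
\begin{equation}\label{eq-sign}
(-1)^kF_{n+1}(r_k)>0,\qquad 1\leq k\leq n.
\end{equation}
Indeed, $F_{n+1}$ is positive at $0$ and has sign $(-1)^{n+1}$ near $-\infty$. So \eqref{eq-sign} places one of its zeros in each of the $n+1$ intervals $(-\infty,r_n),(r_n,r_{n-1}),\ldots,(r_1,0)$, and hence $F_n\prec F_{n+1}$.

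For $n=1$, from $P_1=\frac32+x$ and $P_2=\frac{21}{8}+\frac{15}{4}x+\frac32x^2$ we find $r_1=-\frac32(a+1)$ and
\begin{equation}\label{eq-base}
F_2(r_1)=\frac{21}{8}-\frac{45}{8}+\frac{27(a+1)}{8(a+2)}=\frac{3(a-7)}{8(a+2)},
\end{equation}
which is negative.

Now let $n\geq2$ and fix $r=r_k$. Define a linear functional $\varphi$ on polynomials by $\varphi(x^i)=r^i/(a+1)_i$. Then $\varphi(P_m)=F_m(r)$ for every $m$, and $\varphi(xP_n')=rF_n'(r)$. The relation $(i+a+1)\varphi(x^{i+1})=r\varphi(x^i)$ gives
\begin{equation}\label{eq-phi}
\varphi(x^2P_n')+(a+1)\varphi(xP_n)=r\varphi(P_n)=0.
\end{equation}
Consider the affine function
$$\ell(t)=rF_n'(r)+t\,\varphi(xP_n).$$
By \eqref{eq-phi} and the definitions of $S_n$ and $T_n$, we have $\varphi(xS_n)=\ell(n-a)$ and $\varphi(xT_n)=\ell(n+a+1)$. Applying $\varphi$ to \eqref{eq-up} and \eqref{eq-down}, and using $\varphi(P_n)=0$, we therefore have
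\begin{equation}\label{eq-three}
\begin{aligned}
\ell(0)&=rF_n'(r),\\
\ell(n-a)&=(n+1)F_{n+1}(r),\\
\ell(n+a+1)&=-\left(4n-\tfrac1{4n}\right)F_{n-1}(r).
\end{aligned}
\end{equation}
Since $F_{n-1}\prec F_n$ and $r$ is the $k$th largest zero of $F_n$, both $F_n'(r)$ and $F_{n-1}(r)$ are nonzero with sign $(-1)^{k-1}$. As $r<0$, the affine function $(-1)^k\ell$ is positive at $0$ and at $n+a+1$, and hence everywhere between them. The assumption on $a$ gives
$$0\leq n-a\leq n+a+1.$$
Thus $(-1)^k\ell(n-a)>0$, which is \eqref{eq-sign}.
\end{proof}

We close with two remarks. First, for $a=0$ and $a=2$, the linear relation among the three values in \eqref{eq-three} is what the two recurrences of \cite{CDY} become at a zero of $F_n$. This accounts for the factor $n-2$ in their recurrence for $R_n(x)$. Second, Theorem \ref{thm-main} needs some upper bound on $a$, since \eqref{eq-base} shows that $F_1\prec F_2$ fails for $a\geq7$.

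\end{document}
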